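# A short proof of Shioya's area–diameter inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shioya bounded the area of a closed surface in terms of its diameter, its Euler characteristic and a lower curvature bound of either sign. We give a short proof of the full theorem by comparing two estimates for the mean area of balls of one fixed radius. When the curvature bound is nonnegative, the proof gives a simpler and stronger inequality. We use only textbook Riemannian geometry. In particular, we do not need the Fiala–Hartman regularity theory of distance circles, on which the earlier proofs rest.

## 1. Introduction

Let $M$ be a closed connected smooth Riemannian surface, orientable or not, with area $V$, diameter $D$, Euler characteristic $\chi$ and Gaussian curvature $K\ge\kappa$. The area of a disc of radius $r$ in the model plane of curvature $k$ is

$$
v_k(r)=\begin{cases}
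2\pi k^{-1}\bigl(1-\cos(\sqrt k\,r)\bigr),&k>0,\\
\pi r^2,&k=0,\\
2\pi k^{-1}\bigl(1-\cosh(\sqrt{-k}\,r)\bigr),&k<0.
\end{cases}
$$

Put

$$
k=\kappa D^2,\qquad w=\frac{v_k(1)}{\pi},\qquad \lambda=2\chi-kw,\qquad
\alpha=\begin{cases}w+k\lambda/360,&k\ge0,\\ w^2,&k<0.\end{cases}
$$

**Theorem 1** (Shioya [7]). *If $\lambda>0$, then*

$$
\frac V{D^2}\le v_k(r_*),\qquad\text{where}\quad
r_*=\sqrt{\frac{-6w+6\sqrt{w^2+\lambda\alpha/3}}{\lambda}} .
$$

### Previous work

For spheres with $K\ge0$, Alexandrov [1] conjectured that $V/D^2\le\pi/2$. Calabi and Cao [2] proved the bound $8/\pi$, and Theorem 1 lowers it to about $2.486$. The best known bound is $2\pi/3$, due to Stehlík [8], who also sketches the bound $5\pi/6$ for the projective plane. He treats only $\kappa=0$. I know of no proof of the full Theorem 1 other than the original one.

Both [7] and [8] start from the Fiala–Hartman theory of distance circles beyond the cut locus [4, 5, 6]. Both grow the ball about a point $p$ until it fills $M$, which happens at the radius

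$$R_p=\max_q d(p,q).$$

The dependence of $R_p$ on $p$ obstructs averaging over $p$. To handle this, Shioya proves an intermediate estimate involving $R=\min_pR_p$, separately for each sign of $\kappa$. He then optimizes it against Bishop's bound $V\le v_\kappa(R)$ and estimates the solution of the resulting equation. Stehlík selects a good centre, and then corrects for $D-R_p$ by Minkowski's inequality and an optimization.

### What is new

We keep Shioya's idea of averaging the curvature of a ball over its centre, and make two simplifications.

**The balls need not fill the surface.** We stop all of them at the radius of the model disc that has the same area as $M$. The Bishop–Gromov inequality bounds their areas from below, and the averaged curvature bounds their mean area from above. This one comparison works for both signs of $\kappa$, with no intermediate estimate in terms of $R$ and no optimization. It gives the following result.

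**Theorem 2.** *Suppose $\lambda>0$, and define $\rho\in(0,1]$ by $v_k(\rho)=V/D^2$. Then*

$$
\frac{\lambda}{12}\rho^2+w\rho^2\le w\quad\text{if }k\ge0,
\qquad\qquad
\frac{\lambda}{12}\rho^4+w\rho^2\le w^2\quad\text{if }k<0 .
$$

For $k<0$ this is Theorem 1. For $k\ge0$ it is the strictly stronger bound

$$
\frac V{D^2}\le v_k\left(\sqrt{\frac{12w}{12w+\lambda}}\right).
$$

**No regularity theory of distance circles is needed.** We use only the following integrated form of the Fiala–Hartman inequality. For the open ball $B(p,r)$, write

$$
A(p,r)=\operatorname{area}B(p,r),\qquad \omega(p,r)=\int_{B(p,r)}K .
$$

**Lemma 3.** *For $p\in M$ and $0<r\le R_p$,*

$$
A(p,r)\le \pi r^2-\int_0^r(r-s)\,\omega(p,s)\,ds .
$$

The inequality is classical, and a reader who quotes it, as [7] and [8] do, needs only Section 2. In Section 3 we prove it directly, using finite unions of discs smaller than the injectivity radius. The idea of approximating by finite unions of discs comes from Sz.-Nagy's work on parallel sets in the plane [9].

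## 2. Proofs of the theorems

Rescale so that $D=1$. Then $K\ge k$, and we write $v=v_k$. The Bonnet–Myers theorem gives $k\le\pi^2$, so $v$ is strictly increasing on $[0,1]$. The formula for $v$ shows that:

* $v''+kv=2\pi$ and $v(0)=v'(0)=0$;
* if $k\ge0$, then $v(s)/s^2$ is nonincreasing on $(0,1]$;
* if $k<0$, then $v(s)\ge\pi s^2$.

The Bishop–Gromov theorem [3] says that $A(q,s)/v(s)$ is nonincreasing in $s\in(0,1]$ and is at most $1$. Distance circles have zero area, so $A(q,R_q)=A(q,1)=V$. Hence, with $\theta=V/v(1)=V/(\pi w)\le1$,

$$
\theta\,v(s)\le A(q,s)\le v(s)\qquad(q\in M,\ 0\le s\le1).\tag{1}
$$

In particular $V\le v(R_p)$ for every $p$. So there is a unique $\rho\in(0,1]$ with $v(\rho)=V$, and $\rho\le R_p$ for every $p$.

### Proof of Theorem 2

Put

$$
c=(1-\theta)\max(-k,0),\qquad F=\int_0^\rho(\rho-s)\,v(s)\,ds .
$$

Integrating $v''+kv=2\pi$ twice gives

$$
V+kF=\pi\rho^2.\tag{2}
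$$

By (1) we have $0\le A(q,s)-\theta v(s)\le(1-\theta)v(s)$. Since $K\ge k$, it follows that $K(q)A(q,s)\ge(\theta K(q)-c)\,v(s)$. Fubini's theorem and the Gauss–Bonnet formula $\int_MK=2\pi\chi$ now give

$$
\frac1V\int_M\omega(p,s)\,dp=\frac1V\int_MK(q)A(q,s)\,dq\ \ge\ \Bigl(\frac{2\chi}{w}-c\Bigr)v(s).\tag{3}
$$

Bound the mean area of the balls of radius $\rho$ from below by (1), and from above by Lemma 3 and (3):

$$
\theta V\ \le\ \frac1V\int_MA(p,\rho)\,dp\ \le\ \pi\rho^2-\Bigl(\frac{2\chi}{w}-c\Bigr)F .
$$

By (2) and the definition of $\lambda$, this says

$$
\frac{\lambda}{w}\,F\le(1-\theta)V+cF.\tag{4}
$$

If $k\ge0$, then $c=0$, and the monotonicity of $v(s)/s^2$ gives $F\ge V\rho^2/12$ and $\theta\ge\rho^2$. So (4) yields

$$\frac{\lambda\rho^2}{12w}\le1-\rho^2.$$

If $k<0$, then $F\ge\pi\rho^4/12$. Also $(1-\theta)V\le(1-\theta)\pi w=\pi w-V$, and $cF\le-kF=V-\pi\rho^2$ by (2). So (4) yields

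$$\frac{\lambda\rho^4}{12w}\le w-\rho^2.$$

These are the two assertions of the theorem. ∎

### Proof of Theorem 1

The polynomial $Q(x)=\lambda x^2/12+wx-\alpha$ is strictly increasing for $x\ge0$, and $r_*^2$ is its positive root. Theorem 2 gives $Q(\rho^2)\le0$; for $k\ge0$ this uses $\rho^4\le\rho^2$ and $w\le\alpha$. Hence $\rho\le r_*$.

The function $v$ is increasing on $[0,r_*]$. This is clear if $k\le0$. If $k>0$, then $Q(1)=\lambda(30-k)/360>0$, so $r_*<1$. Therefore $V=v(\rho)\le v(r_*)$. ∎

## 3. Proof of Lemma 3

Say that $f''\le g$ *weakly* on an interval if $f$ minus a twice-iterated integral of $g$ is concave. This property is local, and it is preserved under bounded pointwise convergence of $f$ and $g$.

It suffices to prove that

$$
\partial_r^2A(p,r)\le2\pi-\omega(p,r)\qquad\text{weakly on }(0,R_p).\tag{5}
$$

Indeed, the left side of the lemma minus its right side is then concave on $(0,R_p)$ and is $O(r^2)$ as $r\to0$, so it is nonpositive. The case $r=R_p$ follows by continuity from the left.

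### Step 1. Finite unions of small discs

Let $Y\subset M$ be finite and nonempty, and put $U_t=\bigcup_{y\in Y}B(y,t)$. Let $I\subset(0,\tfrac12\operatorname{inj}M)$ be a compact interval such that $\overline{U_t}$ is connected and different from $M$ for all $t\in I$. We claim that

$$
\frac{d^2}{dt^2}\operatorname{area}U_t\le2\pi-\int_{U_t}K\qquad\text{weakly on }I.\tag{6}
$$

Write $d_y=d(y,\cdot)$. For $t\in I$ the circles $\{d_y=t\}$ are smooth, with outward unit normals $n_y=\nabla d_y$. At a point $x$ lying on several of these circles the normals are distinct, because $y=\exp_x(-tn_y)$.

Only finitely many tangencies and triple points occur as $t$ ranges over $I$:

* At a tangency, $n_y=-n_z$. So $x$ is the midpoint of a geodesic from $y$ to $z$ of length $2t<\operatorname{inj}M$. This determines $x$ and $t$, and the two circles meet only at $x$.
* At a triple point, the three distinct unit vectors $n_y,n_z,n_u$ do not lie on an affine line. So $(d_y-d_z,\,d_y-d_u)$ has invertible differential. Triple points are therefore isolated, and there are finitely many by compactness.

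In particular, for each $t$, two distinct circles meet in a finite set. The length $L(t)$ of $\partial U_t$ is the total length of the parts of the circles not covered by other discs. Dominated convergence in polar coordinates about each centre shows that $L$ is continuous. By the coarea formula, $L$ is the derivative of $\operatorname{area}U_t$. So it is enough to bound $L'$ away from the finitely many exceptional values of $t$.

Near any other value of $t$, the boundary $\partial U_t$ consists of finitely many smoothly varying arcs or full circles, moving outward at unit speed. Consider a corner where the normals $n_y,n_z$ make an angle $\beta\in(0,\pi)$. The interior angle of $U_t$ there is $\pi+\beta$. The velocity $\xi$ of the corner satisfies $\langle\xi,n_y\rangle=\langle\xi,n_z\rangle=1$, so

$$
\xi=\frac{n_y+n_z}{1+\cos\beta}.
$$

Let $\tau$ be the unit tangent pointing from the corner into the boundary arc centred at $y$. That arc lies outside $B(z,t)$, so $\langle\tau,n_z\rangle=\sin\beta$ and $\langle\xi,\tau\rangle=\tan(\beta/2)$. Thus the corner shortens each of its two arcs at the rate $\tan(\beta/2)$.

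Let $k_g$ be the geodesic curvature of the arcs and let $\beta_j$ be the angles at the corners. The first variation of length, the inequality $2\tan(\beta/2)\ge\beta$, and the Gauss–Bonnet formula give

$$
L'(t)=\int_{\partial U_t}k_g-\sum_j2\tan\frac{\beta_j}2
\ \le\ \int_{\partial U_t}k_g-\sum_j\beta_j
=2\pi\chi(\overline{U_t})-\int_{U_t}K .
$$

A compact connected surface with nonempty boundary has Euler characteristic at most $1$. This proves (6).

### Step 2. Approximating a ball

Fix $r_0\in(0,R_p)$. Choose $\delta>0$ so small that

$$
a:=r_0-2\delta>0,\qquad r_0+\delta<R_p,\qquad 6\delta<\operatorname{inj}M.
$$

For $0<\varepsilon<\delta$, let $Y$ be a finite $\varepsilon$-dense subset of the closed ball $C=\overline{B(p,a)}$. For $t\in I=[\delta,3\delta]$ we have

$$
C\subset B(p,a+t-\varepsilon)\subset U_t\subset B(p,a+t).
$$

The set $U_t$ is connected, since it contains the connected set $C$ and each of its discs meets $C$. Its closure is not all of $M$, since $a+t<R_p$. Hence (6) applies.

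As $\varepsilon\to0$, the inclusions show that

$$
\operatorname{area}U_t\to A(p,a+t),\qquad \int_{U_t}K\to\omega(p,a+t),
$$

pointwise and boundedly on $I$. So (5) holds on $[r_0-\delta,r_0+\delta]$. Since $r_0$ was arbitrary, the lemma follows. ∎

## 4. A remark on the case $\kappa=0$

For $\kappa=0$ and $\chi\in\{1,2\}$, Theorem 2 reads $V/D^2\le6\pi/(6+\chi)$. This lies between Shioya's bound and Stehlík's bound $\pi(1-\chi/6)$. The latter also follows in a few lines from what we have proved.

Let $D=1$, and let $G_p(r)$ denote the right side of Lemma 3, for $0\le r\le1$. By (3), the mean of $G_p(1)$ over $p$ is at most $\pi(1-\chi/6)$. Following Stehlík, choose $p$ with $G_p(1)\le\pi(1-\chi/6)$. Lemma 3 gives

$$
0<V\le G_p(R_p)\le\max_{[0,1]}G_p .
$$

If the maximum is attained at $1$, we are done. Otherwise it is attained at some $b\in(0,1)$, and $G_p'(0)=G_p'(b)=0$. Since $0\le\omega\le4\pi$, we have $|G_p''|=|2\pi-\omega|\le2\pi$. Hence $G_p'(r)\le2\pi\min(r,b-r)$ on $[0,b]$, and

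$$
V\le G_p(b)\le\frac{\pi b^2}2<\pi\Bigl(1-\frac\chi6\Bigr).
$$
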